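\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={16cm,23cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal robustness of the Gaussian concentration inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12.3cm}
\small
\noindent{\bf Abstract.}
We determine, up to absolute constants, the least possible gap in the Gaussian concentration inequality in terms of the mass of the set, its Fraenkel asymmetry and the radius of the enlargement. This gives the optimal dependence on the mass and the radius in an estimate of Barchiesi and Julin. The main ingredient is a quantitative Gaussian isoperimetric inequality for the Fraenkel asymmetry with the optimal dependence on the mass. We also show that the gap controls the barycentric asymmetry $\beta$ at the rate $\beta/\sqrt{\log(1/\beta)}$, and at no better rate.
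\end{minipage}
\end{center}

\bigskip

\section{Introduction}

\noindent
Among all sets of given Gaussian measure, half-spaces have the smallest $r$-enlargements \cite{Bor,ST}. A set whose enlargement is almost minimal must be close to a half-space. This was first quantified by Carlen and Maggi \cite{CM}, with the fourth power of the Fraenkel asymmetry. Barchiesi and Julin \cite{BJ} obtained the sharp exponent two and left two questions open. What is the optimal dependence on the mass and on the radius, and how are the two coupled? Can the Fraenkel asymmetry be replaced by the stronger asymmetry of Eldan \cite{El}? We answer both questions.

We first fix the notation. Let $n\ge2$, let $\gamma$ be the standard Gaussian measure on $\R^n$, and set
\[
\varphi(s):=\frac{e^{-s^2/2}}{\sqrt{2\pi}},\qquad \Phi(s):=\int_{-\infty}^s\varphi(t)\,dt,\qquad H_{\omega,s}:=\{x:\la x,\omega\ra<s\}\quad(\omega\in\Sf^{n-1}).
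\]
Let $B_r$ be the open ball of radius $r$ about the origin. For a measurable set $E$ with $\gamma(E)=\Phi(s)$, $s\in\R$, the concentration inequality reads
\begin{equation}\label{conc}
\gamma(E+B_r)\ge\Phi(s+r),
\end{equation}
and the Fraenkel asymmetry is $\alpha_\gamma(E):=\min_\omega\gamma(E\triangle H_{\omega,s})$. The estimate of \cite[Theorem 1]{BJ} is
\begin{equation}\label{old}
\gamma(E+B_r)-\Phi(s+r)\ge c\,e^{s^2-\frac{(|s|+r+4)^2}{2}}\,r\,\alpha_\gamma^2(E).
\end{equation}

The optimal estimate is simplest when the gap and the asymmetry are both measured as lengths. We define
\[
\eps_r(E):=\Phi^{-1}\big(\gamma(E+B_r)\big)-s-r\in[0,\infty],\qquad \bar\alpha(E):=\frac{\alpha_\gamma(E)}{\varphi(s)} .
\]
One always has $\bar\alpha(E)\le4/(1+|s|)$. Our main result is the following.

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ with the following properties.
\begin{itemize}
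\item[(i)] For all $s\in\R$, $r>0$ and all $E\subset\R^n$ with $\gamma(E)=\Phi(s)$,
\begin{equation}\label{main}
\eps_r(E)\ge c\,\min\{r\,\bar\alpha^2(E),\ \bar\alpha(E)\}.
\end{equation}
\item[(ii)] For all $s\in\R$ and $0<\tau\le1/(1+|s|)$ there is $E\subset\R^n$ with $\gamma(E)=\Phi(s)$ and $c\tau\le\bar\alpha(E)\le C\tau$ such that $\eps_r(E)\le C\min\{r\bar\alpha^2(E),\bar\alpha(E)\}$ for every $r>0$.
\end{itemize}
\end{theorem}

Thus \eqref{main} is optimal in the mass, the radius and the asymmetry simultaneously. In particular it identifies the best constant in \eqref{old}.

\begin{corollary}\label{cor}
There are absolute constants $c,C>0$ such that for all $s\in\R$, $r>0$ and all $E\subset\R^n$ with $\gamma(E)=\Phi(s)$,
\begin{equation}\label{best}
\gamma(E+B_r)-\Phi(s+r)\ge c\,e^{s^2-\frac{(s+r)^2}{2}}\,\frac{r\,(1+s^2)}{1+s^2+r^2}\,\alpha_\gamma^2(E).
\end{equation}
For every $n$, $s$ and $r$, the statement becomes false if $c$ is replaced by $C$.
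\end{corollary}

As in \cite{CM,BJ}, we integrate an isoperimetric deficit along the enlargements. For a set $E$ of locally finite perimeter with $\gamma(E)=\Phi(s)$, let
\[
P(E):=\frac1{(2\pi)^{n/2}}\int_{\partial^*E}e^{-|x|^2/2}\,d\Ha^{n-1},\qquad D(E):=P(E)-\varphi(s).
\]
(The perimeter $P_\gamma$ of \cite{BJ} equals $\sqrt{2\pi}\,P$.) After the works \cite{CFMP,MN,El}, Barchiesi, Brancolini and Julin \cite{BBJ} proved that
\[
D(E)\ge \frac{c}{1+s^2}\,\frac{\alpha_\gamma^2(E)}{\varphi(s)} .
\]
This is too weak to give \eqref{main}, and most of our work goes into removing the factor $1+s^2$.

\begin{theorem}\label{thm2}
There is an absolute constant $c>0$ such that every set $E\subset\R^n$ of locally finite perimeter with $\gamma(E)=\Phi(s)$ satisfies
\begin{equation}\label{iso}
D(E)\ge c\min_{\omega\in\Sf^{n-1}}\int_{E\triangle H_{\omega,s}}\min\Big\{|\la x,\omega\ra-s|,\frac1{1+|s|}\Big\}\,d\gamma
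\qquad\text{and}\qquad
D(E)\ge c\,\frac{\alpha_\gamma^2(E)}{\varphi(s)}.
\end{equation}
\end{theorem}

The sets of Theorem \ref{thm1}(ii) show that both bounds are optimal for every $s$. As $s\to-\infty$, the isoperimetric inequality formally becomes the logarithmic Sobolev inequality, and \eqref{iso} corresponds to its dimension-free stability, due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}. We do not use their theorem, but we adopt their plan. A local estimate is proved by treating small and large deviations separately, and it is made global by a flow, an idea which they take from Christ \cite{Ch}. The new work lies in carrying this out for sets, uniformly in the mass.

\vspace{6pt}
We turn to the second question. With $b(E):=\int_Ex\,d\gamma$, the strong asymmetry is
\[
\beta(E):=\min_\omega|b(E)-b(H_{\omega,s})|=\varphi(s)-|b(E)| .
\]
The main theorem of \cite{BBJ} states that $D(E)\ge c\,\beta(E)/(1+s^2)$. For the concentration gap, a linear bound turns out to be false.

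\begin{theorem}\label{thm3}
Let $\gamma(E)=\Phi(s)$ and $\bar\beta:=\beta(E)/\varphi(s)\in(0,1]$. Set $L:=1+\log(1/\bar\beta)$ and $a:=\sqrt{s^2+L}$. Then, with an absolute constant $c>0$, for every $r>0$
\begin{equation}\label{strong}
\eps_r(E)\ge c\,\bar\beta\,\min\Big\{\frac{rL}{a^2},\frac1a\Big\},
\end{equation}
and, if $E$ has locally finite perimeter,
\begin{equation}\label{strongiso}
D(E)\ge c\,\frac{L}{a^2}\,\beta(E).
\end{equation}
For all $s\ge0$ and $\bar\beta\in(0,1]$ there is a slab with these parameters for which the reverse inequalities hold, for every $r>0$, with another absolute constant.
\end{theorem}

For fixed $s\in\R$ and $r>0$, the gap in \eqref{conc} therefore controls $\beta/\sqrt{\log(1/\beta)}$ as $\beta\to0$, and this rate is optimal (Remark \ref{rem}). Since $L/a^2\ge1/(1+s^2)$, estimate \eqref{strongiso} refines the theorem of \cite{BBJ}, up to the numerical constant. Logarithmic corrections for $\beta$ also occur for noise stability \cite{El} and for Cheeger constants \cite{JS}.

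\section{The Gaussian isoperimetry}

\noindent
This section contains the proof of Theorem \ref{thm2}. From now on $c$ and $C$ are positive absolute constants which may change at each occurrence, and $X\asymp Y$ means $cY\le X\le CY$.

Let $I:=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. Then $I'=-\Phi^{-1}$ and $I''=-1/I$. In every dimension we have the isoperimetric inequality $P(E)\ge I(\gamma(E))$ \cite{Bor,ST}, and Bobkov's inequality \cite{Bob}: if $\chi$ is Lipschitz with values in $[0,1]$, then
\begin{equation}\label{bobkov}
I\Big(\int\chi\,d\gamma\Big)\le\int\sqrt{I(\chi)^2+|\nabla\chi|^2}\,d\gamma .
\end{equation}
For the basic theory of sets of finite perimeter we follow \cite{Ma}.

Put $\lambda_s:=1+|s|$ and $m_s:=\Phi(-|s|)$. We shall often use, without comment, the elementary bounds
\begin{equation}\label{mills}
\frac{\varphi(s)}{\lambda_s}\le m_s\le\frac{2\varphi(s)}{\lambda_s},\qquad\qquad \varphi(t)\asymp\varphi(s)\quad\text{if }|t-s|\le C/\lambda_s .
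\end{equation}
The first one bounds the derivative of $\log\Phi$. Integrating it, we get for $k\ge0$
\begin{gather}
e^{-k(\lambda_s+k)}m_s\le\Phi(-|s|-k)\le e^{-k\lambda_s/2}m_s,\label{tail}\\
\varphi(s)-|s|m_s=\int_0^\infty\Phi(-|s|-t)\,dt\le 2m_s/\lambda_s.\label{J0}
\end{gather}
Since $I$ is concave and nonnegative,
\begin{align}
I(v)\ge vI'(v)&\ge(|s|+k)v &&\text{for }0<v\le\Phi(-|s|-k),\label{gain}\\
|I(\Phi(s)\pm v)-\varphi(s)|&\le v\,\varphi(s)/m_s &&\text{for }0\le v\le m_s.\label{conca}
\end{align}

Denote by $\A(E,\omega)$ the integral in \eqref{iso}, and by $\A(E)$ its minimum over $\omega$. Then
\begin{equation}\label{Aalpha}
c\,\frac{\gamma(E\triangle H_{\omega,s})^2}{\varphi(s)}\le\A(E,\omega)\le\frac{\gamma(E\triangle H_{\omega,s})}{\lambda_s}\le\frac{2m_s}{\lambda_s}.
\end{equation}
The upper bounds are clear. For the lower bound, note that $\gamma(E\triangle H_{\omega,s})\le Ct\varphi(s)+\A(E,\omega)/t$ for $0<t\le1/\lambda_s$, and take $t=\frac12(\A(E,\omega)/\varphi(s))^{1/2}$. So it suffices to prove the first inequality in \eqref{iso}.

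We need two Poincar\'e inequalities for the area integrand. For $y,q\ge0$ let
\[
\Theta(y,q):=\sqrt{y^2+q^2}-y,\qquad\theta(q):=\Theta(1,q).
\]
The function $\Theta$ is one-homogeneous, nonincreasing in $y$ and nondecreasing in $q$. Writing it as $q^2/(\sqrt{y^2+q^2}+y)$, we see that
\begin{equation}\label{scal}
\Theta(\zeta^2y,\zeta q)\le\Theta(y,q)\qquad\text{for }0<\zeta\le1 .
\end{equation}
Let $\mu$ be the standard Gaussian measure on $\R^{n-1}$, let $\|\cdot\|$ be the norm of $L^2(\mu)$, and let $\Pi$ be the orthogonal projection onto the affine functions.

\begin{lemma}\label{poincare}
Let $w$ and $\psi$ be Lipschitz functions on $\R^{n-1}$, and let $K>0$.
\begin{itemize}
\item[(i)] If $|w|\le1/7$, then $\int\theta(|\nabla w|)\,d\mu\ge\frac9{10}\|w\|^2-2\|\Pi w\|^2$.
\item[(ii)] If $0\le\psi\le1$ and $\mu(\{\psi>0\})\le\Phi(-K)$, then $\int\theta(|\nabla\psi|)\,d\mu\ge(K/2-1)\|\psi\|^2$.
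\end{itemize}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\theta(|\xi|)\ge\la\xi,X\ra-(1-\sqrt{1-|X|^2})$ whenever $|X|\le1$.

(i) Let $U_t$ be the Ornstein--Uhlenbeck semigroup and $X:=2\int_0^\infty\nabla U_tw\,dt$. Mehler's formula gives $|\nabla U_tw|\le(e^{2t}-1)^{-1/2}\sup|w|$, so $|X|\le\pi\sup|w|<1/2$. Hence $1-\sqrt{1-|X|^2}\le0.55|X|^2$. If $w=\sum_{i\ge0}w_i$ is the Hermite expansion by degree, then $X=2\sum_{i\ge1}\nabla w_i/i$, and
\[
\int\theta(|\nabla w|)\,d\mu\ge\sum_{i\ge1}\Big(2-\frac{2.2}{i}\Big)\|w_i\|^2\ge0.9\,\|w-\Pi w\|^2-0.2\,\|\Pi w\|^2 .
\]

(ii) We have $\theta(|\nabla\psi|)\ge\psi|\nabla\psi|-\psi^2$. The coarea formula, the isoperimetric inequality and \eqref{gain} give $\int|\nabla\psi^2|\,d\mu\ge K\int\psi^2\,d\mu$.
\end{proof}

The next lemma is the heart of the paper. We write $x=(x',x_n)$.

\begin{lemma}\label{local}
There is an absolute constant $\eta>0$ with the following property. Let $P(E)<\infty$, $\gamma(E)=\Phi(s)$ and $\gamma(E\triangle H_{e_n,s})<\eta m_s$. Then
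\[
D(E)+C\frac{|z|^2}{\varphi(s)}\ge c\,\A(E,e_n),\qquad\text{where }z:=\int_{E\cap\{|x_n-s|<1/\lambda_s\}}x'\,d\gamma .
\]
\end{lemma}

\begin{proof}
The set $E$ is a limit in measure of polyhedra whose perimeters converge to $P(E)$. After small rotations, these have no faces parallel to $e_n$. All other quantities in the statement, including $s$, are continuous under convergence in measure. We may therefore assume that $\partial E$ lies in the union of the graphs of finitely many affine functions $h_i(x')$. Replacing $E$ by $-(\R^n\setminus E)$ if necessary, we also assume $s\le0$. Write
\[
m:=\Phi(s),\qquad\ell:=1/\lambda_s,\qquad\varphi_0:=\varphi(s),\qquad\text{so that }\ \ell\varphi_0\le m\le2\ell\varphi_0 .
\]
We shall choose a small $\kappa$, then a large $K$, and finally a small $\eta$, all absolute. The constants $c$ and $C$ do not depend on these choices.

For almost every $x'$, the section $E_{x'}\subset\R$ is a finite union of intervals whose endpoints are some of the $h_i(x')$. With $\gamma_1$ the Gaussian measure on $\R$, and summing over these endpoints, define
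\[
f:=\gamma_1(E_{x'}),\quad\delta:=\gamma_1\big(E_{x'}\triangle(-\infty,s)\big),\quad p:=\sum\varphi(h_i),\quad q:=\sum\varphi(h_i)|\nabla h_i| .
\]
The functions $f$ and $\delta$ are Lipschitz, and $|\nabla f|,|\nabla\delta|\le q$ almost everywhere. Moreover $|f-m|\le\delta\le f+m$, $\int f\,d\mu=m$ and $\int\delta\,d\mu<\eta m$. As in Ehrhard symmetrization (see \cite{CFMP}), we have $p\ge I(f)$ and
\[
P(E)=\int\sum\varphi(h_i)\sqrt{1+|\nabla h_i|^2}\,d\mu\ge\int\sqrt{p^2+q^2}\,d\mu .
\]
Set $W:=\sqrt{p^2+q^2}-I(f)$ and $J(v):=I(m)+|s|(v-m)-I(v)$. Then
\begin{equation}\label{budget}
D(E)\ge\int\big(W-J(f)\big)\,d\mu,\qquad W\ge p-I(f)\ge0,\qquad W\ge\Theta(I(f),q).
\end{equation}
We use the subsets
\[
N:=\{\delta\le\kappa m\},\qquad Z:=\{\delta>\kappa m\},\qquad G:=\{\delta<2\kappa m\},\qquad T:=\{f>2m\}
\]
of $\R^{n-1}$. Note that $N\subset G$, $T\subset Z$ and $G\cap T=\emptyset$. Put $M:=\int_Z(f+m)\,d\mu$. By \eqref{conca}, $|I(v)-\varphi_0|\le2\kappa\varphi_0$ when $|v-m|\le2\kappa m$. Together with \eqref{scal} and $J''=1/I$, $J(m)=J'(m)=0$, this gives
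\begin{equation}\label{onG}
W\ge\frac{\varphi_0}{1+2\kappa}\,\theta\Big(\frac q{\varphi_0}\Big)\quad\text{and}\quad J(f)\le\frac{(f-m)^2}{2(1-2\kappa)\varphi_0}\qquad\text{on }G.
\end{equation}

\medskip\noindent\textbf{Step 1. The sections over $N$.}
Define $t_\pm$ by $\Phi(t_\pm)=(1\pm2\kappa)m$. By \eqref{mills} and \eqref{tail}, for small $\kappa$ we have $|t_\pm-s|\le\ell$ and $3\kappa m\le\Phi(s-2\ell)$.

Let $x'\in N$. The section $E_{x'}$ covers part of $(t_-,s)$ and misses part of $(s,t_+)$. So one of its components has a right endpoint $t_0\in(t_-,t_+)$; take the smallest one. Let $g_+$ and $g_-$ be the measures of $E_{x'}\cap(t_0,\infty)$ and $(-\infty,t_0)\setminus E_{x'}$, and let $g:=g_++g_-$. Then $g\le3\kappa m$ and $|f-\Phi(t_0)|\le g$.

The boundaries of these two sets consist of the endpoints of $E_{x'}$ other than $t_0$. Using the isoperimetric inequality on $\R$, the bound $|I'|\le|s|+\ell$ on $[\Phi(t_-),\Phi(t_+)]$, and \eqref{gain}, we find
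\[
p\ge\varphi(t_0)+I(g_+)+I(g_-)\ge I(f)-(|s|+\ell)g+(|s|+2\ell)g .
\]
Therefore
\begin{equation}\label{s1}
\int_GW\,d\mu\ge\ell\int_Ng\,d\mu .
\end{equation}
The section over $x'\in N$ contributes to $\A(E,e_n)$ at most
\[
\ell g+|t_0-s|\,|\Phi(t_0)-m|\le\ell g+C\frac{(|f-m|+g)^2}{\varphi_0}\le C\ell g+C\frac{(f-m)^2}{\varphi_0},
\]
while any section contributes at most $\ell\delta$. Hence
\begin{equation}\label{upperA}
\A(E,e_n)\le C\Big(\int_N\frac{(f-m)^2}{\varphi_0}\,d\mu+\ell\int_Ng\,d\mu+\ell M\Big).
\end{equation}

\medskip\noindent\textbf{Step 2. The spectral gap.}
Let $\varphi_0w$ be the median of the three functions $f-m$ and $\pm(2\kappa m-\delta)^+$. Then $w$ is Lipschitz, $\varphi_0w=f-m$ on $N$, and $w=0$ outside $G$. Also $|\varphi_0w|\le\kappa m$ and $|\nabla w|\le q\,1_G/\varphi_0$. Lemma \ref{poincare}(i) and \eqref{onG} give
\begin{equation}\label{s2}
\int_GW\,d\mu\ge\frac{0.9}{1+2\kappa}\,\varphi_0\|w\|^2-2\varphi_0\|\Pi w\|^2 .
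\end{equation}

We now estimate $\Pi w$. Since $f-m$ has mean zero,
\[
\varphi_0\Big|\int w\,d\mu\Big|\le\int_Z|f-m|\,d\mu\le\min\{m,M\}.
\]
For the linear part, we compare $\varphi_0w$ with
\[
u(x'):=\int_{s-\ell}^{s+\ell}\big(1_{E_{x'}}-1_{(-\infty,s)}\big)\,d\gamma_1 .
\]
We have $\int x'u\,d\mu=z$ and $|u|\le Cm$. On $N$ we have $|u-\varphi_0w|\le g$, because the half-lines $(-\infty,s)$ and $(-\infty,t_0)$ agree outside $[s-\ell,s+\ell]$. Thus $\|u-\varphi_0w\|^2\le3\kappa m\int_Ng\,d\mu+CmM$, and altogether
\begin{equation}\label{proj}
\varphi_0\|\Pi w\|^2\le C\Big(\frac{|z|^2}{\varphi_0}+\kappa\ell\int_Ng\,d\mu+\ell M\Big).
\end{equation}

\medskip\noindent\textbf{Step 3. The measure of $Z$.}
Let $\psi:=(\min\{\delta,\kappa m\}-\kappa m/2)^+/\varphi_0$. Then $0\le\psi\le1$, $|\nabla\psi|\le q\,1_G/\varphi_0$, and $\varphi_0\psi^2\ge\kappa^2\ell m/4$ on $Z$. By Markov's inequality, $\mu(\{\psi>0\})\le2\eta/\kappa$. If $\eta$ is small in terms of $\kappa$ and $K$, then Lemma \ref{poincare}(ii), with a large enough parameter, and \eqref{onG} yield
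\begin{equation}\label{s3}
\int_GW\,d\mu\ge K\ell m\,\mu(Z).
\end{equation}

\medskip\noindent\textbf{Step 4. The heavy sections.}
Let $\chi:=\big((\sqrt f-\sqrt{2m})^+\big)^2$ and $\bar\chi:=\int\chi\,d\mu\le\eta m$. The function $\chi$ is Lipschitz and vanishes outside $T$. On $T$, put $\zeta:=\sqrt{\chi/f}\le1$. Then $|\nabla\chi|=\zeta|\nabla f|\le\zeta q$, and $I(\chi)\ge\zeta^2I(f)$ by concavity. So \eqref{scal} and \eqref{budget} give $\Theta(I(\chi),|\nabla\chi|)\le W$ on $T$.

If $\eta\le e^{-K-K^2}$, then \eqref{tail} and \eqref{gain} give $I(\bar\chi)\ge(|s|+K\ell)\bar\chi$. By Bobkov's inequality \eqref{bobkov},
\begin{equation}\label{bob2}
\int_TW\,d\mu\ge I(\bar\chi)-\int I(\chi)\,d\mu\ge K\ell\bar\chi+\int_Z\big(J(\chi)-J(0)\big)\,d\mu .
\end{equation}

We claim that $J(f)-J(\chi)\le C\ell f$. Note that $J'=\Phi^{-1}-s$ and $0\le f-\chi\le3\sqrt{mf}$. If $f\le m$, the claim holds because $J$ decreases on $[0,m]$. If $m<f\le1/2$ and $h:=\Phi^{-1}(f)$, then by \eqref{mills}
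\[
\log\frac fm=\int_s^h\frac{\varphi(t)}{\Phi(t)}\,dt\ge\frac12\int_s^h(1+|t|)\,dt\ge\frac{h-s}{4\ell},
\]
so that $J(f)-J(\chi)\le(h-s)(f-\chi)\le12\ell\sqrt{mf}\log(f/m)\le C\ell f$. If $f>1/2$, then
\[
J(f)-J(\chi)\le\|J'\|_{L^2(0,1)}\sqrt{f-\chi}\le C\lambda_s m^{1/4}\le C\ell\le C\ell f.
\]
This proves the claim. Since $J(0)\le2\ell m$ by \eqref{J0}, we obtain from \eqref{bob2}
\begin{equation}\label{s4}
\int_TW\,d\mu-\int_ZJ(f)\,d\mu\ge K\ell\bar\chi-C\ell M .
\end{equation}
Finally, $f\le2\chi+4m$, and so $M\le2\bar\chi+5m\mu(Z)$.

\medskip\noindent\textbf{Step 5. Conclusion.}
We average \eqref{s2}, \eqref{s1} and \eqref{s3} with weights $0.8$, $0.1$ and $0.1$, and add \eqref{s4}. Using \eqref{budget}, \eqref{proj} and the bound \eqref{onG} for $J(f)$ on $N$, we arrive at
\[
D(E)+C\frac{|z|^2}{\varphi_0}\ge\Big(\frac{0.72}{1+2\kappa}-\frac{0.5}{1-2\kappa}\Big)\varphi_0\|w\|^2+(0.1-C\kappa)\,\ell\int_Ng\,d\mu+\Big(\frac K{50}-C\Big)\ell M .
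\]
Choose $\kappa$ and $K$ so that the three coefficients are at least $1/20$, and then choose $\eta$ as required in Steps 3 and 4. The lemma follows from \eqref{upperA}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We may assume that $P(E)<\infty$.

\smallskip\noindent\textbf{Case 1.}
Suppose that $\alpha_\gamma(E)\le\eta_1m_s$, where $\eta_1$ is a small absolute constant. Rotate $E$ so that $\A(E)=\A(E,e_n)$. By \eqref{Aalpha},
\[
\gamma(E\triangle H_{e_n,s})^2\le C\varphi(s)\A(E)\le C\eta_1m_s^2 ,
\]
so Lemma \ref{local} applies if $\eta_1$ is small. Let $\Gamma(t):=\max\{-1/\lambda_s,\min\{t,1/\lambda_s\}\}$. Then
\[
\A(E,\omega)=\int(1_E-1_{H_{\omega,s}})\,\Gamma(\la x,\omega\ra-s)\,d\gamma,
\]
and the contribution of $H_{\omega,s}$ does not depend on $\omega$. Differentiating on $\Sf^{n-1}$ at the minimum point $e_n$ gives $z=0$. Hence $D(E)\ge c\A(E)$.

\smallskip\noindent\textbf{Case 2.}
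Suppose that $\alpha_\gamma(E)>\eta_1m_s$. We deform $E\times\R$ into a half-space of $\R^{n+1}$. For $t\in[0,\pi/2]$ let
\[
f_t(x):=\int1_E(x\cos t+y\sin t)\,d\gamma(y),\qquad F_t:=\{(x,x_{n+1}):x_{n+1}<\Phi^{-1}(f_t(x))\}.
\]
All these sets have measure $\Phi(s)$. We have $F_0=E\times\R$ and $F_{\pi/2}=H_{e_{n+1},s}$. Since $\gamma(F_t\triangle F_{t'})=\|f_t-f_{t'}\|_{L^1(\gamma)}$, the function $t\mapsto\alpha_\gamma(F_t)$ is continuous.

We have $P(F_t)\le P(E)$ for $t>0$. This is the semigroup monotonicity of Bakry and Ledoux \cite{BL}, and we include the short argument. Let $\mathcal K(x,\cdot)$ be the density of $x\cos t+Y\sin t$, where $Y$ has law $\gamma$, and set $\Lambda(x):=\int_{\partial^*E}\mathcal K(x,y)\,d\Ha^{n-1}(y)$. Then $\int\Lambda\,d\gamma=P(E)$. The isoperimetric inequality for the set $(E-x\cos t)/\sin t$ gives $I(f_t)\le\Lambda\sin t$. The divergence theorem and $\nabla_x\mathcal K=-\cos t\,\nabla_y\mathcal K$ give $|\nabla f_t|\le\Lambda\cos t$. Thus
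\[
P(F_t)=\int\sqrt{I(f_t)^2+|\nabla f_t|^2}\,d\gamma\le P(E).
\]

Next, $\alpha_\gamma(E)\le4\alpha_\gamma(F_0)$. Indeed, given a half-space $H\subset\R^{n+1}$, the set $H':=\{x\in\R^n:\gamma_1(H_x)>1/2\}$ is a half-space, the empty set or $\R^n$, and $\gamma(E\triangle H')\le2\gamma(F_0\triangle H)$. Some $H_{\omega,s}$ contains $H'$ or is contained in it. For this half-space, $\gamma(H'\triangle H_{\omega,s})=|\gamma(H')-\gamma(E)|\le\gamma(E\triangle H')$, and the claim follows.

Consequently there is $t>0$ with $\alpha_\gamma(F_t)=\eta_1m_s/4$. By Case 1 in $\R^{n+1}$ and by \eqref{Aalpha},
\[
D(E)\ge D(F_t)\ge c\A(F_t)\ge c\,\frac{m_s^2}{\varphi(s)}\ge c\,\frac{m_s}{\lambda_s}\ge c\A(E).\qedhere
\]
\end{proof}

\section{The Gaussian concentration}

\noindent
Here we prove Theorem \ref{thm1} and Corollary \ref{cor}. Given $E$ with $\gamma(E)=\Phi(s)$, write $E_\rho:=E+B_\rho$ and $s_\rho:=\Phi^{-1}(\gamma(E_\rho))$. Applying \eqref{conc} to $E_\rho$ shows that $\eps_\rho(E)$ is nondecreasing in $\rho$. In particular,
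\begin{equation}\label{srho}
s+\rho\le s_\rho\le s+\rho+\eps_r(E)\qquad\text{for }0<\rho\le r.
\end{equation}

In the next lemma, part (i) is a variant of \cite[Lemma 2.1]{CM}. Part (ii) transfers to Gauss space the argument used in \cite[Lemma 4]{BJ} for the Euclidean problem.

\begin{lemma}\label{enl}
Suppose that $\eps_r(E)<\infty$. Then the following hold.
\begin{itemize}
\item[(i)] $\displaystyle\eps_r(E)\ge\int_0^r\frac{D(E_\rho)}{\varphi(s_\rho)}\,d\rho$.
\item[(ii)] $\Phi^{-1}(\gamma(E_\rho\cup H_{\omega,t+\rho}))\ge\Phi^{-1}(\gamma(E\cup H_{\omega,t}))+\rho$ for all $\omega\in\Sf^{n-1}$, $t\in\R$ and $\rho>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the coarea formula for the distance from $E$, the function $\gamma(E_\rho)$ is locally absolutely continuous for $\rho>0$, with derivative $P(E_\rho)$. Hence $\frac{d}{d\rho}s_\rho=1+D(E_\rho)/\varphi(s_\rho)$ for almost every $\rho\in(0,r)$. Since $s_{0+}\ge s$, we get (i). Part (ii) is \eqref{conc} for the set $E\cup H_{\omega,t}$, whose $\rho$-enlargement is $E_\rho\cup H_{\omega,t+\rho}$.
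\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
(i) Let $\tau:=\bar\alpha(E)/8$. Since $\alpha_\gamma(E)\le2m_s$, we have $\tau\le1/(2\lambda_s)$. We may assume that $\tau>0$ and $\eps_r(E)\le\tau/2$. For every $\omega$,
\[
\gamma(E\cup H_{\omega,s})\ge\Phi(s)+\tfrac12\alpha_\gamma(E)=\Phi(s)+4\tau\varphi(s)\ge\Phi(s+\tau).
\]
Let $0<\rho\le\min\{r,1/\tau\}$. By Lemma \ref{enl}(ii) and \eqref{srho}, for every $\omega$
\[
\gamma(E_\rho\cup H_{\omega,s_\rho})\ge\gamma(E_\rho\cup H_{\omega,s+\rho})\ge\Phi(s+\rho+\tau)\ge\Phi(s_\rho+\tau/2).
\]
Since $\tau\lambda_{s_\rho}\le2$, it follows that
\[
\alpha_\gamma(E_\rho)\ge2\big(\Phi(s_\rho+\tau/2)-\Phi(s_\rho)\big)\ge c\tau\varphi(s_\rho).
\]
Theorem \ref{thm2} now gives $D(E_\rho)/\varphi(s_\rho)\ge c\tau^2$ whenever $E_\rho$ has finite perimeter. By Lemma \ref{enl}(i), $\eps_r(E)\ge c\tau^2\min\{r,1/\tau\}$, which is \eqref{main}.

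\smallskip
(ii) Let $E:=\{x_n<\sigma+\tau\cos x_1\}$, with $\sigma$ chosen so that $\gamma(E)=\Phi(s)$. Then $|\sigma-s|\le\tau$ and $H_{e_n,s-2\tau}\subset E\subset H_{e_n,s+2\tau}$. Hence $\bar\alpha(E)\le C\tau$ and $\eps_r(E)\le2\tau$.

The boundary of $E$ is a $\tau$-Lipschitz graph, so $E_r\subset E+r\sqrt{1+\tau^2}\,e_n$. By Jensen's inequality,
\[
\frac d{dR}\gamma(E+Re_n)=\int\varphi(\sigma+R+\tau\cos x_1)\,d\gamma_1(x_1)\le I\big(\gamma(E+Re_n)\big).
\]
Therefore $\gamma(E+Re_n)\le\Phi(s+R)$ for $R\ge0$, and $\eps_r(E)\le r(\sqrt{1+\tau^2}-1)\le r\tau^2/2$. The same bound at $R=0$ gives $D(E)\le\tau^2\varphi(s)/2$.

It remains to show that $\bar\alpha(E)\ge c\tau$. The set $Q:=\{|x_1|<\pi/3,\ |x_n-\sigma|<\tau/2\}$ lies in $E$, and the sets $Q\pm\pi e_1$ lie outside $E$. Let $H$ be any half-space. Its complement is convex, so for each $x\in Q$ one of the points $x$, $x+\pi e_1$, $x-\pi e_1$ belongs to $E\triangle H$. The Gaussian densities at these points are comparable. Hence $\gamma(E\triangle H)\ge c\gamma(Q)\ge c\tau\varphi(s)$.
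\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Let $\lambda:=\lambda_s$ and $\nu:=1+(s+r)^+$. For $\eps\in[0,\infty]$, \eqref{mills} gives
\begin{equation}\label{convert}
\Phi(s+r+\eps)-\Phi(s+r)\ge c\,\varphi(s+r)\min\{\eps,1/\nu\}.
\end{equation}
If $\eps\le2/\lambda$, the reverse inequality holds with a constant $C$. Indeed, when $s+r\ge0$ the left-hand side is at most $\min\{\eps\varphi(s+r),m_{s+r}\}$, and when $s+r<0$ we have $|s+r|\le|s|$ and $\nu=1$.

By \eqref{main}, \eqref{convert} and $\bar\alpha(E)\le4/\lambda$,
\[
\gamma(E_r)-\Phi(s+r)\ge c\,\frac{\varphi(s+r)}{\varphi(s)^2}\,\min\Big\{r,\lambda,\frac{\lambda^2}{\nu}\Big\}\,\alpha_\gamma^2(E).
\]
For the set of Theorem \ref{thm1}(ii) with $\tau=1/\lambda$, the reverse inequality holds with a constant $C$. The minimum is comparable to $r$ when $r\le2\lambda$, and to $\lambda^2/r$ when $r\ge2\lambda$. It is therefore comparable to $r(1+s^2)/(1+s^2+r^2)$.
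\end{proof}

\section{The strong asymmetry}

\noindent
In this last section we prove Theorem \ref{thm3}. Given a direction $\omega$, write $H_t:=H_{\omega,t}$. For a set $E$ with $\gamma(E)=\Phi(s)$ define
\[
j_E(t):=\gamma(E\cup H_t)-\Phi(\max\{s,t\}),\qquad\bar\jmath_E:=j_E/\varphi(s).
\]
For $t\le s$ we have $j_E(t)=\gamma(H_t\setminus E)$, which is nondecreasing. For $t\ge s$ we have $j_E(t)=\gamma(E\setminus H_t)$, which is nonincreasing. By Fubini's theorem,
\begin{equation}\label{fub}
\A(E,\omega)=\int_{s-1/\lambda_s}^{s+1/\lambda_s}j_E\,dt,\qquad\beta(E)\le\varphi(s)+\la b(E),\omega\ra=\int_\R j_E\,dt .
\end{equation}
The following lemma shows that the far part of a set is more expensive than \eqref{iso} indicates.

\begin{lemma}\label{tails}
There is an absolute constant $c_*>0$ with the following property. Let $\gamma(F)=\Phi(\sigma)$ and $\bar D:=D(F)/\varphi(\sigma)<\infty$, and let $\omega$ minimize $\A(F,\cdot)$. Then
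\begin{equation}\label{pointwise}
\bar\jmath_F(t)\le C\sqrt{\bar D}\quad\text{for all }t,\qquad\bar\jmath_F(t)\le C\lambda_\sigma\bar D\quad\text{if }|t-\sigma|\ge\frac1{4\lambda_\sigma}.
\end{equation}
If $k>0$ and $\lambda_\sigma^2\bar D\le c_*e^{-k(\lambda_\sigma+k)}$, then $\int_{-R}^R\bar\jmath_F\,dt\le CR\bar D/k$ for every $R\ge\max\{k,\lambda_\sigma\}$.
\end{lemma}

\begin{proof}
Write $j:=j_F$, $D:=D(F)$ and $\ell:=1/\lambda_\sigma$. Theorem \ref{thm2} gives $\A(F,\omega)\le CD$. Then \eqref{pointwise} follows from \eqref{Aalpha}, \eqref{fub} and the monotonicity of $j$.

Let $|t-\sigma|\ge\ell$. If $c_*$ is small, then \eqref{pointwise} and \eqref{tail} give $j(t)\le C\lambda_\sigma^2\bar D\,m_\sigma\le\Phi(-|\sigma|-k)$. For almost every $t$, cutting along $\partial H_t$ gives
\[
P(F)+2|j'(t)|=\begin{cases}P(F\cap H_t)+P(F\setminus H_t)&\text{if }t>\sigma,\\ P(F\cup H_t)+P(H_t\setminus F)&\text{if }t<\sigma.\end{cases}
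\]
The two sets on the right have measures $\Phi(\sigma)\mp j(t)$ and $j(t)$. By the isoperimetric inequality, \eqref{gain}, \eqref{conca} and \eqref{J0},
\[
D+2|j'(t)|\ge\Big(|\sigma|+k-\frac{\varphi(\sigma)}{m_\sigma}\Big)j(t)\ge(k-2\ell)j(t).
\]
Since $\ell j(t)\le CD$, we get $kj(t)\le CD+2|j'(t)|$. Integrating this over $\{|t|\le R,\ |t-\sigma|\ge\ell\}$ and using \eqref{fub} on the remaining interval, we obtain
\[
k\int_{-R}^Rj\,dt\le CRD+2j(\sigma-\ell)+2j(\sigma+\ell)+k\A(F,\omega)\le CRD.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Put $\lambda:=\lambda_s$, $\ell:=1/\lambda$ and $k:=L/(4a)$. Then $\lambda\le\sqrt2\,a$, $k\le a/4$ and $1/k\le4\lambda$. For $|t|\ge2a$ we have $j_E(t)\le\Phi(-|t|)$, so
\[
\int_{|t|\ge2a}j_E\,dt\le2\varphi(2a)\le2e^{-2L}\varphi(s)\le\beta(E)/2 .
\]
By \eqref{fub}, for every direction $\omega$,
\begin{equation}\label{window}
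\bar\beta\le2\int_{-2a}^{2a}\bar\jmath_E\,dt .
\end{equation}

\smallskip\noindent\textbf{Step 1. The lower bounds.}
Since $\eps_r(E)$ is nondecreasing in $r$, for \eqref{strong} it suffices to prove that $\eps:=\eps_r(E)\ge c_0\bar\beta rk/a$ when $r\le1/(16k)$, where $c_0$ is a small absolute constant. Suppose that this fails. Then $\eps\le\ell/4$. By Lemma \ref{enl}(i), there is $\rho\in(0,r)$ such that $F:=E_\rho$ and $\sigma:=s_\rho$ satisfy
\[
\bar D:=D(F)/\varphi(\sigma)\le c_0\bar\beta k/a .
\]
As $\rho\le\lambda/4$, \eqref{srho} gives $\lambda/2\le\lambda_\sigma\le3\lambda/2$. Hence
\[
\lambda_\sigma^2\bar D\le Cc_0Le^{-L},\qquad k(\lambda_\sigma+k)\le\tfrac35L .
\]
For small $c_0$, Lemma \ref{tails} therefore applies with $R=3a$. Let $\omega$ be the direction that it provides. We compare $j_E$ with $j_F$ in three ranges of $t$.

First let $t\le s+\ell$. Put $t_1:=\max\{s,t\}\in[s,s+\ell]$ and $t_2:=\max\{\sigma,t+\rho\}\in[\sigma,\sigma+\ell]$, so that $t_2\le t_1+\rho+\eps$. By \eqref{pointwise}, $\bar\jmath_F\le C\sqrt{c_0}\,\ell$. Thus, by \eqref{mills},
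\[
\gamma(F\cup H_{t+\rho})=\Phi(t_2)+j_F(t+\rho)\le\Phi\big(t_2+C\bar\jmath_F(t+\rho)\big).
\]
Lemma \ref{enl}(ii) gives $\gamma(E\cup H_t)\le\Phi(t_1+\eps+C\bar\jmath_F(t+\rho))$. Using \eqref{mills} again,
\begin{equation}\label{range1}
\bar\jmath_E(t)\le C\big(\bar\jmath_F(t+\rho)+\eps\big).
\end{equation}

Next let $s+\ell\le t\le\sigma+\rho$. This range has length at most $2\rho$. Since $s+\ell+\rho-\sigma\ge1/(4\lambda_\sigma)$, estimates \eqref{range1} and \eqref{pointwise} give
\[
\bar\jmath_E(t)\le\bar\jmath_E(s+\ell)\le C(\lambda\bar D+\eps).
\]

Finally let $t\ge\sigma+\rho$ and $j_E(t)>0$. Write $j_E(t)=\Phi(y)$, with $y\le s$. Since $(E\setminus H_t)+B_\rho\subset F\setminus H_{t-\rho}$, inequality \eqref{conc} and the log-concavity of $\Phi$ yield
\[
\frac{j_F(t-\rho)}{j_E(t)}\ge\frac{\Phi(y+\rho)}{\Phi(y)}\ge\frac{\Phi(s+\rho)}{\Phi(s)}\ge\frac{\varphi(s+\rho)}{\varphi(s)}\ge c\,\frac{\varphi(\sigma)}{\varphi(s)} .
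\]
That is, $\bar\jmath_E(t)\le C\bar\jmath_F(t-\rho)$.

We insert the three bounds in \eqref{window}. Since $\rho\le\min\{a,1/k\}$, we get
\[
\bar\beta\le C\Big(\int_{-3a}^{3a}\bar\jmath_F\,dt+a\eps+\rho\lambda\bar D\Big)\le C\Big(\frac{a\bar D}k+a\eps\Big)\le Cc_0\bar\beta .
\]
This is a contradiction for small $c_0$, and \eqref{strong} follows. Likewise, if $D(E)/\varphi(s)\le c_0\bar\beta k/a$, then Lemma \ref{tails} with $F=E$ and \eqref{window} give $\bar\beta\le Cc_0\bar\beta$. This proves \eqref{strongiso}.

\smallskip\noindent\textbf{Step 2. Optimality.}
We use a variant of the one-dimensional example of \cite{BBJ}. Let $s\ge0$ and $0<\xi\le m_s/2$, and set
\begin{equation}\label{slab}
E:=\{-A<x_n<S\},\qquad\text{where }\ \Phi(-A)=\xi,\quad\Phi(S)=\Phi(s)+\xi .
\end{equation}
Then $s<S\le A$, and $\varphi(S)\ge\varphi(s)/2$ by \eqref{conca}. We have $\beta(E)=\varphi(s)-\varphi(S)+\varphi(A)$, so $\bar\beta$ takes every value in $(0,1]$ as $\xi$ varies. Since $0\le\varphi(s)-\varphi(S)\le A\xi\le\varphi(A)$, we find
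\[
\beta(E)\asymp\varphi(A),\qquad L\asymp1+A^2-s^2,\qquad a\asymp1+A .
\]
The inclusion $E\subset H_{e_n,S}$ gives $\eps_r(E)\le S-s\le\xi/\varphi(S)\le C\bar\beta/a$.

For $\rho\ge0$, with $E_0:=E$ and $s_0:=s$, let $\xi_\rho:=\Phi(-A-\rho)=\Phi(S+\rho)-\Phi(s_\rho)$. Then $\varphi(s_\rho)-\varphi(S+\rho)\ge(s+\rho)\xi_\rho$. By \eqref{J0},
\[
D(E_\rho)\le\varphi(A+\rho)-(s+\rho)\xi_\rho\le\Big(A-s+\frac2{1+A}\Big)\xi_\rho\le C\,\frac La\,\xi_\rho .
\]
Moreover,
\[
\frac{\xi_\rho}{\varphi(s_\rho)}\le\frac{2\varphi(A+\rho)}{(1+A)\varphi(S+\rho)}\le\frac{2\varphi(A)}{(1+A)\varphi(S)}\le C\,\frac{\bar\beta}a .
\]
Thus $D(E_\rho)/\varphi(s_\rho)\le C\bar\beta L/a^2$. For $\rho=0$ this reverses \eqref{strongiso}. For the slab, Lemma \ref{enl}(i) holds with equality, so $\eps_r(E)\le Cr\bar\beta L/a^2$. This reverses \eqref{strong}.
\end{proof}

\begin{remark}\label{rem}
Fix any $s\in\R$ and $r>0$. By \eqref{strong} and \eqref{convert},
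\[
\gamma(E+B_r)-\Phi(s+r)\ge c(s,r)\,\frac{\beta(E)}{\sqrt L}.
\]
As $\xi\to0$, the slabs \eqref{slab} satisfy $\beta(E)\sim A\xi$, $L\sim A^2/2$ and $\eps_r(E)\le S-s=O(\xi)$, whatever the sign of $s$. So the factor $\sqrt L$ cannot be improved, and no bound linear in $\beta(E)$ holds. Passing to complements shows that \eqref{strongiso} is optimal for all $s$ and $\bar\beta$. For $s<0$ we do not claim that \eqref{strong} is optimal jointly in $s$, $r$ and $\bar\beta$. Theorem \ref{thm1} and Corollary \ref{cor} are optimal with no restriction on $s$.
\end{remark}

\end{document}
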